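\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\ip}{\langle \vx,\vy\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Harm}{\operatorname{Harm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\baselineskip 14pt
\title[Antipodal spherical designs with few angles]
{A short proof of the bound on antipodal spherical designs with few angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\Sd$ be an antipodal set in which $s$ inner products occur between
distinct points, and which is a spherical design of strength exactly $t$. For even
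$s\in[\frac{t+5}{2},t+1]$, Xu, Xu and Yu showed that $|X|$ falls short of the
Delsarte-Goethals-Seidel bound by at least twice the dimension of the space of
spherical harmonics of degree $t-s+2$. We give a short, self-contained proof: a basis
of these harmonics remains linearly independent when the usual interpolating
polynomials of $X$ are added to it. The proof needs no Gegenbauer expansions,
characteristic matrices or eigenspaces, and it covers odd $s$ at the same time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spherical designs with few angles}
Let $X$ be a finite non-empty subset of the unit sphere $\Sd\subset\R^d$, and let
$\mu_d$ be the rotation-invariant probability measure on $\Sd$. For a polynomial $f$,
write
\begin{equation*}
E(f):=\frac{1}{|X|}\sum_{\vx\in X}f(\vx)-\int_{\Sd}f(\vx)\,d\mu_d(\vx).
\end{equation*}
If $E$ vanishes on all polynomials of degree at most $t$, then $X$ is a
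\emph{spherical $t$-design}. The largest such $t$ is the \emph{strength} of $X$. We
call $X$ an \emph{$s$-distance set} when $A(X):=\{\ip:\vx,\vy\in X,\ \vx\neq\vy\}$ has
exactly $s$ elements, and \emph{antipodal} when $X=-X$.

Delsarte, Goethals and Seidel \cite[Theorem 6.8]{Delsarte} proved that every antipodal
$s$-distance set satisfies
\begin{equation}\label{absolute}
|X|\leq 2\binom{d+s-2}{s-1},
\end{equation}
and that equality forces the strength to be $2s-1$. This paper concerns the amount by
which (\ref{absolute}) can be lowered when the strength is smaller.

\subsection{Related work}
The known improvements are expressed through the numbers
\begin{equation}\label{hk}
h_0:=1,\quad h_1:=d,\quad h_k:=\binom{d+k-1}{k}-\binom{d+k-3}{k-2}\quad(k\geq2).
\end{equation}
Nozaki and Suda \cite{Nozaki} lowered (\ref{absolute}) by $2h_{t-s+2}$ for odd
$s\in[\frac{t+5}{2},t+2]$, and observed that the dodecahedron attains their bound. Xu,
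Xu and Yu \cite[Theorem 1.1]{XXY} adapted the method and obtained the same improvement
for even $s\in[\frac{t+5}{2},t+1]$, $t\geq3$. This is the main theorem of \cite{XXY},
and we know of no other proof of it. (The results of \cite{XXY} for $(s,t)=(3,3)$ and
$(4,5)$ are independent of it and are not treated here.)

Both papers expand an annihilator polynomial in Gegenbauer polynomials and attach a
positive semidefinite matrix to each term. They show that the positive eigenspaces of
these matrices span the whole space. A second Gegenbauer expansion shows that one
coefficient avoids a critical value. Finally, the orthogonality relations of the
characteristic matrices show that the subspace attached to this coefficient is
redundant.

\subsection{Our contributions}
We give a short proof of the following statement, which combines the two results. The
strength of an antipodal set is odd, because $E$ then vanishes on odd polynomials. So
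for even $s$ the statement is exactly \cite[Theorem 1.1]{XXY}.

\begin{theorem}[\cite{XXY} for even $s$, \cite{Nozaki} for odd $s$]\label{general}
For $d\geq2$ and $\frac{t+5}{2}\leq s\leq t+2$, every antipodal $s$-distance set
$X\subset\Sd$ with strength $t$ satisfies
\begin{equation*}
|X|\leq 2\binom{d+s-2}{s-1}-2h_{t-s+2}.
\end{equation*}
\end{theorem}

In place of a spanning family with a redundant part, we exhibit a linearly independent
family. It consists of one interpolating polynomial for each antipodal pair of $X$,
together with a basis of the harmonics $p$ of degree $t-s+2$. The new observation is
that independence follows in one line from $E(p^2)=0$; see (\ref{square}).

The use of interpolating polynomials for bounds such as (\ref{absolute}) goes back to
Koornwinder \cite{Koornwinder}. The idea of sharpening such a bound by adjoining more
polynomials is due to Blokhuis \cite{Blokhuis}, and Musin \cite{Musin} applied it to
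spherical two-distance sets. Remark \ref{compare} identifies what our argument shares
with \cite{Nozaki,XXY}.

\subsection{Organization}
Section \ref{sec2} recalls the classical facts that we use, and Section \ref{sec3}
contains the proof of Theorem \ref{general}.

\section{Preliminaries}\label{sec2}

Nothing in this section is new. We include the short proofs to keep the paper
self-contained.

\subsection{Notations and harmonic polynomials}
Let $\Hom_k$ be the space of real homogeneous polynomials of degree $k$ in $d$
variables, of dimension $\binom{d+k-1}{k}$, with $\Hom_k=\{0\}$ for $k<0$. Let
$\Harm_k\subset\Hom_k$ be the kernel of the Laplacian $\Delta$. A homogeneous
polynomial of given degree is determined by its values on $\Sd$, so we may regard these
spaces as spaces of functions on $\Sd$. Since $\|\vx\|^2=1$ there, we then have
\begin{equation}\label{nested}
\Hom_k\subset\Hom_{k+2}\subset\Hom_{k+4}\subset\cdots.
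\end{equation}

\begin{lemma}[see {\cite[Chapter 1]{DaiXu}}]\label{harmonic}
Let $k\geq0$.
\begin{enumerate}[{\rm (i)}]
\item $\Hom_k=\Harm_k\oplus\,\|\vx\|^2\Hom_{k-2}$. In particular, $\dim\Harm_k=h_k$.
\item {\rm (Funk-Hecke)} For every real polynomial $F$ in one variable there is a
constant $c$ such that
\[
\int_{\Sd}p(\vx)F(\ip)\,d\mu_d(\vx)=c\,p(\vy)
\quad\text{for all }p\in\Harm_k,\ \vy\in\Sd.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the inner products $(f,g)\mapsto f(\partial)g$ on $\Hom_k$ and $\Hom_{k-2}$,
multiplication by $\|\vx\|^2$ is adjoint to $\Delta$. Its image is therefore the
orthogonal complement of $\Harm_k$.

(ii) Let $\gamma$ be the standard Gaussian measure on $\R^d$. Completing the square and
using the mean value property of $p$, we get, for $u\in\R$,
\[
\int p(\vx)e^{u\ip}\,d\gamma(\vx)=e^{u^2/2}\int p(\vx+u\vy)\,d\gamma(\vx)
=e^{u^2/2}u^k\,p(\vy).
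\]
Comparing coefficients of $u^j$ and passing to polar coordinates gives the claim for
$F(u)=u^j$. The general case follows by linearity.
\end{proof}

\subsection{Spherical designs}
The next lemma is a form of the equality criterion in Sidelnikov's inequality
\cite{Sidelnikov}, with its usual sum-of-squares proof (see, e.g., \cite{Tan}).

\begin{lemma}\label{witness}
If $X$ has strength $t$, then $E(\langle\cdot,\vy\rangle^{t+1})>0$ for some $\vy\in X$.
\end{lemma}

\begin{proof}
Put $g(\vy):=E(\langle\cdot,\vy\rangle^{t+1})$. The integral
$\int\ip^{t+1}d\mu_d(\vy)$ does not depend on $\vx\in\Sd$, and $E$ vanishes on
constants, so $\int g\,d\mu_d=0$. Expanding $\ip^{t+1}$ into monomials now gives
\[
\frac{1}{|X|}\sum_{\vy\in X}g(\vy)=E(g)
=\sum_{i_1,\ldots,i_{t+1}=1}^{d}\big(E(x_{i_1}\cdots x_{i_{t+1}})\big)^2.
\]
The right side is positive because $X$ is a $t$-design and not a $(t+1)$-design.
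\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec3}

Let $X$ be as in Theorem \ref{general}, and put $m:=s-1$ and $r:=t-s+2$. Since $t$ is
odd, the hypothesis on $s$ gives
\begin{equation*}
m+r=t+1,\qquad 0\leq 2r\leq t,\qquad r<m,\qquad r\equiv m\pmod 2.
\end{equation*}
Define
\[
F(u):=\prod_{\alpha\in A(X)\setminus\{-1\}}(u-\alpha)
\qquad\text{and}\qquad F_{\vy}(\vx):=F(\ip)\quad(\vy\in X).
\]
Then $F$ is monic of degree $m$, $F(1)>0$, and $F_{\vy}$ vanishes on
$X\setminus\{\pm\vy\}$. Since $X=-X$, the roots of $F$ are symmetric about $0$, so
$F(-u)=(-1)^mF(u)$. By (\ref{nested}), the functions $F_{\vy}$ and the space $\Harm_r$
all lie in $\Hom_m$.

\begin{lemma}\label{key}
There is a constant $\lambda\neq0$ such that
\[
E(pF_{\vy})=\lambda\,p(\vy)\quad\text{for all }p\in\Harm_r,\ \vy\in X.
\]
\end{lemma}

\begin{proof}
The function $pF_{\vy}$ is even and vanishes on $X\setminus\{\pm\vy\}$, so its sum over
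$X$ is $2F(1)p(\vy)$. Its integral is $c\,p(\vy)$ by Lemma \ref{harmonic}(ii). Hence
the identity holds with $\lambda=2F(1)/|X|-c$.

Now take $\vy$ from Lemma \ref{witness}, and let $p$ be the harmonic component of
$\langle\cdot,\vy\rangle^r$ given by Lemma \ref{harmonic}(i). On $\Sd$, the functions
$pF_{\vy}$ and $\langle\cdot,\vy\rangle^{t+1}$ differ by a polynomial of degree at most
$t$. Thus $\lambda\,p(\vy)=E(\langle\cdot,\vy\rangle^{t+1})\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $Y$ contain one point from each antipodal pair of $X$. Suppose that
\[
\sum_{\vy\in Y}a_{\vy}F_{\vy}=p\quad\text{on }\Sd,
\qquad\text{with }a_{\vy}\in\R,\ p\in\Harm_r.
\]
Evaluating at $\vy\in Y$ gives $p(\vy)=F(1)a_{\vy}$. Since $2r\leq t$, the design
property and Lemma \ref{key} yield
\begin{equation}\label{square}
0=E(p^2)=\sum_{\vy\in Y}a_{\vy}E(pF_{\vy})=\lambda F(1)\sum_{\vy\in Y}a_{\vy}^2.
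\end{equation}
So every $a_{\vy}$ is zero, and then $p=0$. Therefore the functions $F_{\vy}$,
$\vy\in Y$, together with a basis of $\Harm_r$, are linearly independent in $\Hom_m$.
It follows that
\[
\frac{|X|}{2}+h_{t-s+2}\leq\dim\Hom_{s-1}=\binom{d+s-2}{s-1}.\qedhere
\]
\end{proof}

\begin{remark}\label{compare}
If $f_r$ is the $r$-th Gegenbauer coefficient of $F/F(1)$, normalized as in \cite{XXY},
then $\lambda=F(1)(1/|Y|-f_r)$. So $\lambda\neq0$ is equivalent to the assertion
$f_r\neq1/|Y|$ in \cite[Lemma 3.3]{XXY}, whose prototype is in \cite{Nozaki}. Here it
comes from evaluating $E$ on a single polynomial. Equation (\ref{square}) takes the
place of the whole matrix argument, namely Lemma 2.1, Corollary 2.1, Lemma 2.2 and
Lemma 3.1 of \cite{XXY}.
\end{remark}

\begin{remark}
The same argument applies to an arbitrary $s$-distance set $X\subset\Sd$ with strength
$t\in[s-1,2s-2]$. Take $Y=X$, $F(u)=\prod_{\alpha\in A(X)}(u-\alpha)$ and $r=t-s+1$, so
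that Lemma \ref{key} holds with $\lambda=F(1)/|X|-c$. Replacing $\Hom_m$ by the space
of polynomials of degree at most $s$ on $\Sd$, we recover the bound
$|X|\leq\sum_{k=0}^{s}h_k-h_{t-s+1}$ of Nozaki and Suda \cite{Nozaki}.
\end{remark}

\end{document}
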